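\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathscr P}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\hF}{\widehat F}
\newcommand{\bG}{\overline G}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Quasi-flag complexes and quasi-invariants in positive characteristic}
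\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Liu and Ramadoss realized the algebras $Q_k(W)$ of quasi-invariants of a Weyl group as the even part of the rational equivariant cohomology of certain $G$-spaces. We remove the odd part and pass to positive characteristic. For every compact connected Lie group $G$, we construct a diagram of finite simply connected $G$-CW complexes $F_k$, with $F_0=G/T$, whose entire equivariant cohomology is $Q_k(W)$. This holds at every prime $p\nmid|W|$ at which the $p$-local quasi-invariants are free over the invariants, however large $k$ is compared with $p$. Away from $|W|$, this set of primes is the largest possible for a space that realizes $Q_k(W)$ rationally and has no odd cohomology mod $p$. The main tool is a Hurewicz theorem for isotypic components. As an application, we realize quasi-invariants in complex oriented cohomology theories.
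\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
We fix a compact connected Lie group $G$ with maximal torus $T$, Weyl group $W\neq 1$ and root system $\R$, and put $\Lambda=\Z[1/|W|]$. For a commutative $\Lambda$-algebra $A$, we write $A[V]=H^*(BT,A)$ for the algebra of polynomial functions on $V=\pi_1(T)$, with linear forms in degree $2$. By classical results \cite{Bo,De}, $H^*(BG,A)=A[V]^W$, and the flag manifold satisfies
\begin{equation}\label{borel}
H^*_G(G/T,A)=A[V],\qquad H^*(G/T,A)=A[V]/\langle A[V]^W_+\rangle .
\end{equation}

Let $\M(W)$ be the poset of $W$-invariant functions $k:\R\to\Z_{\ge0}$. The \emph{quasi-invariants} of multiplicity $k$, introduced by Chalykh and Veselov \cite{CV}, form the algebra
\begin{equation}\label{defQ}
Q_k(W,A)=\{f\in A[V]\ :\ f-s_\alpha f\in \alpha^{2k_\alpha}A[V]\ \text{ for all }\alpha\in\R\}.
\end{equation}
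Over a field of characteristic zero, it is a free module over the invariants \cite{EG,BEG}.

Berest and Ramadoss \cite{BR} asked for spaces that are related to $Q_k$ as $G/T$ is to $Q_0$, and found them for $G=SU(2)$. Groups of higher rank are the subject of the main theorem of Berest, Liu and Ramadoss \cite[Section 6]{BLR}. For simply connected $G$, that theorem identifies the rational homotopy types of certain $G$-spaces $F^+_m(G,T)$, and of their Borel constructions, with derived versions of the varieties of quasi-invariants. In cohomology it gives
\[
H^{\rm ev}_G(F_m^+(G,T),\Q)\cong Q_k(W,\Q),\qquad k=[\tfrac{m+1}{2}].
\]
This differs from \eqref{borel} in two ways. The spaces $F^+_m(G,T)$ have odd equivariant cohomology in general, and the result is confined to characteristic zero. The related realization theorems of \cite{BLR2}, for other Cohen--Macaulay algebras, and of Zoller \cite{Zo}, for torus actions on finite complexes, are also rational.

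Our purpose is to remove both restrictions. The main difficulty lies in positive characteristic, where spaces can no longer be produced from commutative algebraic models.

\subsection{The realization theorem}
Call a $G$-space $F$ of finite type an \emph{exact realization} of $Q_k$ over $A$ if $H^*(F,A)$ is a free $A$-module concentrated in even degrees and
\[
H^*_G(F,A)\cong Q_k(W,A)
\]
as graded $A[V]^W$-algebras. The Leray--Hirsch theorem then gives
\[
H^*_T(F,A)\cong A[V]\otimes_{A[V]^W}Q_k(W,A),\qquad H^*(F,A)\cong Q_k(W,A)/\langle A[V]^W_+\rangle .
\]
Call a prime $p$ \emph{$k$-regular} if $p\nmid|W|$ and $Q_k(W,\Z_{(p)})$ is free over $\Z_{(p)}[V]^W$. Let $\Lambda_k\subset\Q$ be obtained from $\Z$ by inverting the primes that are not $k$-regular. We will see that there are finitely many of them.

\begin{theorem}\label{main}
There are finite simply connected $G$-CW complexes $F_k$, $k\in\M(W)$, with $F_0=G/T$ and $F_k\subseteq F_{k'}$ for $k\le k'$, that have the following properties.
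\begin{enumerate}
\item $F_k$ is an exact realization of $Q_k$ over every commutative $\Lambda_k$-algebra $A$. The isomorphism $H^*_G(F_k,A)\cong Q_k(W,A)$ is given by restriction to $G/T$.
\item For a prime $p\nmid|W|$, the following are equivalent:
\begin{enumerate}
\item[(i)] $p$ is $k$-regular;
\item[(ii)] $F_k$ is an exact realization of $Q_k$ over $\F_p$;
\item[(iii)] some $G$-space is an exact realization of $Q_k$ over both $\Q$ and $\F_p$.
\end{enumerate}
\item There are $(G\times W)$-spaces $\hF_k$ and $G$-maps $F_k\to\hF_k$, natural in $k$, that induce isomorphisms on $\Lambda$-homology, and $H^*_G(\hF_k,\Lambda)^W=H^*(BG,\Lambda)$. The map $\operatorname{hocolim}_k\,(EG\times_GF_k)\to BG$ is a $\Lambda$-homology equivalence.
\end{enumerate}
\end{theorem}

We call the $F_k$ \emph{quasi-flag complexes}. By (2), a single complex works at all primes $p\nmid |W|$ at which any rational realization can work. As a consequence, $EG\times_GF_k$ realizes the quasi-invariants of every complex oriented cohomology theory defined over $\Lambda_k$ (Corollary~\ref{oriented}).

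\subsection{Regular primes}
Theorem~\ref{main} does not require $p$ to be large compared with $k$. By Proposition~\ref{explicit}, a prime $p\nmid|W|$ is $k$-regular whenever
\[
k=p^jc,\qquad j\ge0,\qquad c\in\M(W),\qquad 2\sum_{\alpha\in\R_+}c_\alpha<p .
\]
For $G=U(n)$, the last inequality can be weakened to $2(n-1)c<p$. Thus for fixed $p>2n-2$, all the algebras $Q_{p^j}(S_n,\F_p)$ are cohomology rings of spaces. On the other hand, irregular primes not dividing $|W|$ do occur, because the Hilbert series of quasi-invariants can change in characteristic $p$, as Ren and Xu discovered \cite{RX}. In rank two, the regular primes are known exactly from the work of Wang \cite{Wa}; see Example~\ref{examples}.

\subsection{The construction}
The spaces of \cite{BLR} are glued over the subgroups $\langle s_\alpha\rangle$, and their odd cohomology is the resulting $\lim^1$. We glue over all parabolic subgroups, one rank at a time. At each step there is a single higher limit, and we have to kill it by attaching free cells. This is possible only if the unwanted homology classes are spherical. The ordinary Hurewicz theorem does not help, since unwanted classes occur in degrees higher than classes that must be kept.

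The two kinds of classes are separated by the action of $W$. Let $a_k(\tau)$ be the scalar by which $\sum_{\alpha\in\R_+}k_\alpha(1-s_\alpha)$ acts on a nontrivial irreducible representation $\tau$. In the component of type $\tau$, the unwanted classes lie below degree $2a_k(\tau)$ and the quasi-invariants lie above it (Section~\ref{S2}). Moreover, $a_k$ is subadditive on tensor products. In Appendix~\ref{AA} we show that subadditivity is enough for a Hurewicz theorem to hold one isotypic component at a time. We use this in Section~\ref{S3} to build the spaces, and compute their cohomology in Section~\ref{S4}.

Truncating homology stratum by stratum is an idea borrowed from Deligne's construction of intersection complexes \cite{GM} and from Banagl's spatial homology truncation \cite{Ba}. Our computation of higher limits is a depth argument of the kind introduced by Atiyah \cite{At}. The diagram of all parabolic subgroups appears in a remark in \cite[Section 2]{BLR}.

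\subsection{What remains open}
We do not treat primes dividing $|W|$. At an irregular prime, we do not decide whether there are realizations in a sense weaker than (iii), for instance over $\F_p$ alone. Our results concern cohomology rings, and we make no claim about cochain models. Finally, the $F_k$ are not constructed as manifolds, and $W$ acts only on the infinite models $\hF_k$.

\section{Quasi-invariants of parabolic subgroups}\label{S2}

This section contains the algebra needed for the construction. Its main result is Proposition~\ref{limits}.

\medskip\noindent
{\it Notation.} Let $\Pc$ be the poset of parabolic subgroups of $W$, that is, of pointwise stabilizers of subspaces of $V_\Q$. It is closed under intersections. For $P\in\Pc$, put $\R_P=\{\alpha: s_\alpha\in P\}$. Let $T_P\subseteq T$ be the identity component of the common kernel of these roots, and let $G_P$ be the centralizer of $T_P$. The group $\bG_P=G_P/T_P$ is connected and semisimple, with Weyl group $P$. We define $Q_k(P,A)\subseteq A[V]$ by imposing the conditions \eqref{defQ} for $\alpha\in\R_P$ only.

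Let $\Psi$ be a set of roots, and let $e$ be the averaging idempotent of the group generated by their reflections. The $\Lambda$-span of $\Psi$ is the direct summand $(1-e)V^*_\Lambda$. Hence $\Psi$ has the same rank over all fields in which $|W|$ is invertible. Taking $\Psi=\R_P$, we get
\begin{equation}\label{split}
A[V]=A[V^P]\otimes A[V_P],\qquad Q_k(P,A)=A[V^P]\otimes\overline Q_k(P,A),
\end{equation}
where $A[V_P]=H^*(B(T/T_P),A)$ and $\overline Q_k(P,A)$ is the algebra of quasi-invariants attached to $\bG_P$.

The irreducible representations of $P$ are defined over $\Q$, so their central idempotents $e_\tau$ lie in $\Lambda P$. We call $M_\tau=e_\tau M$ the component of \emph{type} $\tau$ of a $\Lambda P$-module $M$.

\subsection{Degrees of quasi-invariants}
For $\tau\in\Irr P$, let $a_k(\tau)$ be the scalar by which the central element
\[
z=\sum_{\alpha\in\R_P\cap\R_+}k_\alpha(1-s_\alpha)
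\]
acts on $\tau$.

\begin{lemma}\label{subadd}
The number $a_k(\tau)$ is a nonnegative integer, positive if and only if $\tau(s_\alpha)\ne1$ for some $\alpha\in\R_P$ with $k_\alpha>0$. If $\tau$ occurs in $\sigma\otimes\sigma'$, then $a_k(\tau)\le a_k(\sigma)+a_k(\sigma')$.
\end{lemma}

\begin{proof}
It is a rational algebraic integer. The other claims follow because $1-s_\alpha$ is positive semidefinite in a unitary representation and, with $\Delta$ the coproduct of the group algebra,
\[
z\otimes1+1\otimes z-\Delta(z)=\sum k_\alpha(1-s_\alpha)\otimes(1-s_\alpha). \qedhere
\]
\end{proof}

For an $AW$-module $E$, free over $A$, put
\[
\bQ(E)=\{f\in A[V]\otimes E\ :\ (1\otimes(1-s_\alpha))f\in\alpha^{2k_\alpha}A[V]\otimes E\ \text{ for all }\alpha\}.
\]
The group $W$ acts diagonally, and $\bQ(E)^W=(Q_k(W,A)\otimes E)^W$. We use the following result of Berest and Chalykh.

\begin{theorem}[{\cite[Theorem 3.4 and Section 8]{BC}}]\label{BC}
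Let $A=\CC$ and let $E$ be irreducible. Then $\bQ(E)$ is a standard module over the rational Cherednik algebra. That is, $\bQ(E)=\CC[V]\otimes E'$, where the lowest homogeneous component $E'$ is an irreducible representation of $W$ annihilated by the Dunkl operators
$\partial_\xi-\sum_{\alpha\in\R_+}k_\alpha\frac{\alpha(\xi)}{\alpha}(1-s_\alpha)$.
\end{theorem}

The next bounds also follow from the Felder--Veselov formula \cite{FV,BEG}.

\begin{cor}\label{degrees}
For nontrivial $\tau\in\Irr W$, the module $Q_k(W,\Q)_\tau$ is free over $\Q[V]^W$ on generators whose degrees $d$ satisfy $\,2a_k(\tau)<d\le 2a_k(\tau)+2|\R_+|$.
\end{cor}

\begin{proof}
Let $E$ have type $\tau$, and let $n_\alpha$ be the rank of $1-s_\alpha$ on $E$. Localizing in codimension one, we see that the inclusion $\bQ(E)\subseteq\CC[V]\otimes E$ has determinant $\prod_{\alpha\in\R_+}\alpha^{2k_\alpha n_\alpha}$, up to a scalar. Its polynomial degree is $\operatorname{tr}_E(z)=a_k(\tau)\dim E$, so $E'$ lies in cohomological degree $2a_k(\tau)$. The representation $E'$ is nontrivial: it has the same dimension as $E$, and in dimension one it is $E$ multiplied by the above invariant determinant. Hence the generators of $(\CC[V]\otimes E')^W$ come from the components of the coinvariant algebra of degrees $2,\dots,2|\R_+|$.
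\end{proof}

\subsection{Completions}
Let $A$ be an algebraically closed field or the ring of Witt vectors of $\overline\F_p$, with $|W|$ invertible in $A$. Let $\kappa$ be its residue field, and put $R=A[V]$. For $y\in V_\kappa$, let $\widehat R_y$ be the completion of $R$ at $y$, and let $W_y\in\Pc$ be the subgroup whose roots are those vanishing at $y$. For a parabolic subgroup $P\le W_y$, let $D_y(P)\subseteq\widehat R_y$ be the subring defined by the conditions $f-s_\alpha f\in\alpha^{2k_\alpha}\widehat R_y$, $\alpha\in\R_P$.

\begin{lemma}\label{completion}
For every $P\in\Pc$, the completion of the $R^W$-module $Q_k(P,A)$ at the image of $y$ is $\ \prod_{y'\in Wy}D_{y'}(P\cap W_{y'})$.
\end{lemma}

\begin{proof}
The module $Q_k(P,A)$ is the kernel of the $R^W$-linear map $R\to\bigoplus_{\alpha\in\R_P}R/(\alpha^{2k_\alpha})$ given by $f\mapsto(f-s_\alpha f)$. Completion is exact and takes $R$ to $\prod_{y'}\widehat R_{y'}$. If $\alpha(y')\ne0$, then $\alpha$ imposes no condition at $y'$. If $\alpha(y')=0$, then $s_\alpha$ fixes $y'$, and the condition at $y'$ involves only the factor $\widehat R_{y'}$.
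\end{proof}

\begin{prop}\label{heredity}
If $p$ is $k$-regular for $G$, then $Q_k(W,\Z_{(p)})\otimes\F_p=Q_k(W,\F_p)$, and $p$ is $k$-regular for every $\bG_P$.
\end{prop}

\begin{proof}
The submodule $Q_k(W,\Z_{(p)})\subseteq\Z_{(p)}[V]$ is saturated, that is, the quotient has no $p$-torsion. So its reduction is a free submodule of the torsion-free $\F_p[V]^W$-module $Q_k(W,\F_p)$. The ring
\[
D_y(\langle s_\alpha\rangle)=\widehat R_y^{\,s_\alpha}\oplus\alpha^{2k_\alpha+1}\widehat R_y^{\,s_\alpha}
\]
commutes with reduction mod $p$. By Lemma~\ref{completion}, the two modules therefore agree at all points lying on at most one mirror. The other points have codimension at least two, and free modules are reflexive, so the modules are equal.

For the second claim, take $A$ to be the Witt vectors, and choose $y\in V^P_\kappa$ with $W_y=P$. By Lemma~\ref{completion}, $D_y(P)$ is a factor of a completion of $Q_k(W,A)$, so it is a Cohen--Macaulay local ring of dimension $\dim R$. Translation by a lift of $y$ to $V_A^P$ identifies it with $D_0(P)$, the completion of $Q_k(P,A)$ at its homogeneous maximal ideal. By the Auslander--Buchsbaum formula, $Q_k(P,A)$ is free over the polynomial ring $R^P$. Now use \eqref{split} and faithfully flat descent.
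\end{proof}

In particular, Corollary~\ref{degrees} holds over $\F_p$ for all $\bG_P$ when $p$ is $k$-regular.

\subsection{Higher limits}
Let $\kk$ be $\Q$, or $\F_p$ with $p$ a $k$-regular prime. Assume that $G$ is semisimple of rank $r\ge1$. Consider the complex
\begin{equation}\label{complex}
0\to Q_k(W,\kk)\to L^0\to L^1\to\dots\to L^{r-1}\to0,\qquad
L^j=\prod_{P_0<\dots<P_j<W}Q_k(P_0,\kk),
\end{equation}
where $L^\bullet$ is the standard complex computing the higher limits of $P\mapsto Q_k(P,\kk)$ over the proper parabolic subgroups. It carries an action of $W$, linear over $S=\kk[V]^W$.

\begin{prop}\label{limits}
The complex \eqref{complex} is exact except at $L^{r-1}$. If $C$ is its cohomology there and $\tau\in\Irr W$ is nontrivial, then $C_\tau$ vanishes in degrees above $2a_k(\tau)-2r$.
\end{prop}

\begin{proof}
We first show that the cohomology has finite length. Extend scalars to $\overline\kk$ and complete at the image of a point $y\ne0$. By Lemma~\ref{completion}, the complex becomes a product, over $y'\in Wy$, of the augmented complexes of the functors $P\mapsto D_{y'}(P\cap W_{y'})$. Here $W_{y'}\ne W$. The map $P\mapsto P\cap W_{y'}$ from $\Pc\setminus\{W\}$ to the interval $[1,W_{y'}]$ is right adjoint to the inclusion, hence homotopy cofinal. So the higher limits may be computed on this interval, which has a largest element. They vanish in positive degrees, and the limit is $D_{y'}(W_{y'})$. Thus the completed complex is exact.

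By Proposition~\ref{heredity} and \eqref{split}, each $Q_k(P,\kk)$ is free over $\kk[V]^P$, hence over $S$. So \eqref{complex} is a complex of free $S$-modules of length $r=\operatorname{depth}S$ whose cohomology has finite length. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, such a complex is a resolution of its last cohomology $C$.

It follows that $\operatorname{Tor}^S_r(C_\tau,\kk)$ embeds in $Q_k(W,\kk)_\tau\otimes_S\kk$, which vanishes above degree $2a_k(\tau)+2|\R_+|$. By the Koszul resolution, this Tor group is the socle of $C_\tau$, shifted up by the sum $2|\R_+|+2r$ of the degrees of the generators of $S$. The top degree part of $C_\tau$ lies in the socle, and the bound follows.
\end{proof}

\subsection{A criterion for regularity}
The following criterion uses the Knizhnik--Zamolodchikov equations, which were first applied to quasi-invariants in \cite{FV}.

\begin{prop}\label{explicit}
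Let $p\nmid|W|$, and let $q\ge1$ be a power of $p$ dividing all $k_\alpha$. Suppose that $V\otimes\Z_{(p)}$ has a basis $\xi_1,\dots,\xi_n$ such that, for each $i$,
\[
2\sum_{\alpha\in\R_+,\ \alpha(\xi_i)\ne0}k_\alpha<pq .
\]
Then $p$ is $k$-regular. In particular, all but finitely many primes are $k$-regular.
\end{prop}

\begin{proof}
Let $A$ be the Witt vectors of $\overline\F_p$, and let $E$ be an $AW$-lattice in an irreducible representation. Since $p\nmid|W|$, the reduction $E/pE$ is irreducible. It suffices to show that $\bQ(E)$ is free over $R=A[V]$, for then its summand $(Q_k(W,A)\otimes E)^W$ is free over $R^W$.

Let $E'$ be the lowest component of $\bQ(E)$. It is a saturated sublattice of $R\otimes E$, of the same rank as $E$. Regard its inclusion as a polynomial $\Phi$ with values in $\operatorname{Hom}_A(E',E)$. By Theorem~\ref{BC},
\begin{equation}\label{KZ}
\partial_{\xi_i}\Phi=\Phi\sum_{\alpha\in\R_+}k_\alpha\frac{\alpha(\xi_i)}{\alpha}(1-s_\alpha).
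\end{equation}
Compare leading terms in the $i$-th coordinate. The degree of $\Phi$ in that coordinate is an eigenvalue of $\sum_{\alpha\in\R_+,\,\alpha(\xi_i)\ne0}k_\alpha(1-s_\alpha)$, so it is less than $pq$.

Choose $x_0\in V_A$ at which all roots are units, and write $\Phi(x_0+x)=\sum_\nu\Phi_\nu x^\nu$. Equation \eqref{KZ} gives $\nu_i\Phi_\nu\in q\sum_{\mu<\nu}\Phi_\mu\operatorname{End}_A(E')$. Since $q/\nu_i\in A$ for $0<\nu_i<pq$, induction shows that $\Phi_\nu\in\Phi_0\operatorname{End}_A(E')$ for all $\nu$.

Modulo $p$, the images of the $\Phi_\nu$ span the smallest subspace $U\subseteq E/pE$ with $E'/pE'\subseteq\kappa[V]\otimes U$. This subspace is nonzero and $W$-stable, so it is all of $E/pE$. Therefore $\Phi_0$ is invertible, and $R\otimes E'\to R\otimes E$ is injective mod $p$. Its image is then saturated. It agrees with $\bQ(E)$ after inverting $p$, by Theorem~\ref{BC}, so it equals $\bQ(E)$.
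\end{proof}

\begin{example}\label{examples}
(a) For $G=U(n)$, the standard basis gives the condition $2(n-1)k<pq$. In the other direction, suppose that $2k<p^j\le nk$. Then $x_1^{p^j}$ is a quasi-invariant over $\F_p$ (compare \cite{RX}). Its component of reflection type $\tau$ is nonzero, while $a_k(\tau)=nk$. By Corollary~\ref{degrees} and Proposition~\ref{heredity}, $p$ is not $k$-regular. For instance, no $U(3)$-space is an exact realization of $Q_2$ over both $\Q$ and $\F_5$.

(b) In rank two, $Q_k(W,\F_p)$ is free for all $p\nmid|W|$. So such a prime is $k$-regular exactly when the Hilbert series is the same as in characteristic zero. Both the freeness and a numerical form of this condition are proved in \cite{Wa}. For $SU(3)$, the result is that $p\ge5$ is irregular if and only if the fractional part of $k/p^j$ lies strictly between $\frac13$ and $\frac23-p^{-j}$ for some $j$.
\end{example}

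\section{Quasi-flag complexes of compact Lie groups}\label{S3}

We first build infinite complexes with an action of $W$, and then replace them by finite ones. Regularity plays no role here. Homology has coefficients in $\Lambda$, and $H^K_*(Z)=H_*(EK\times_KZ)$.

\subsection{Labelled complexes}
We order $\Pc\times\M(W)$ componentwise. A \emph{label} is a pair $(P,k)$ with $P\ne1$ and $k\ne0$.

\begin{defi}
A \emph{labelled complex} is a $G$-CW complex $F$ obtained from $G/T$ by attaching cells $G/T_P\times D^n$ with $n\ge3$, each carrying a label $(P,k)$, according to the following rule. For $(P,k)\in\Pc\times\M(W)$, let $F(P,k)$ be the union of $G_P/T$ with the parts $G_P/T_{P'}\times D^n$ of all cells with labels $(P',k')\le(P,k)$. Then the attaching map of a cell with label $(P,k)$ must take $\{eT_P\}\times S^{n-1}$ into $F(P,k)$.
\end{defi}

Thus $F(P,k)$ is a simply connected $G_P$-CW complex on which $T_P$ acts trivially. Adding a cell with label $(P,k)$ to $F$ amounts to attaching a free $\bG_P$-cell to $F(P,k)$. For $P\neq1$, we need two simply connected subcomplexes
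\[
F^{s}(P,k)\subseteq\partial F(P,k)\subseteq F(P,k).
\]
The complex $\partial F(P,k)$ omits the cells with label $(P,k)$. The \emph{singular part} $F^s(P,k)$ omits all cells with labels of the form $(P,k')$.

We will use excision in the following form. Let $Y$ be a $G_P$-subcomplex of $F(P,k)$ containing $G_P/T$ and all cells with labels less than $\mu=(P',k')\le(P,k)$. If $Y'$ is obtained by adding the cells with label $\mu$, then in ordinary and in Borel homology
\begin{equation}\label{excision}
H_*(Y',Y)\cong H_*\bigl(G_P\times_{G_{P'}}(F(\mu),\partial F(\mu))\bigr).
\end{equation}

The group $W$ acts on $G/T$ by $w\cdot gT=g\dot w^{-1}T$, where $\dot w\in N_G(T)$ represents $w$. Put $\theta_w=(\dot w,w)\in G\times W$. Call a labelled complex \emph{symmetric} if this action extends to a cellular action commuting with $G$, such that $\theta_wF(P,k)=F(wPw^{-1},k)$ for all $P$, $k$ and $w$. Then the three complexes above are stable under
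\[
\Gamma_P=\{(g,w)\ :\ w\in N_W(P),\ g\in\dot wG_P\}.
\]
This group contains $G_P\times P$. Its identity component is $G_P$, and its group of components is $N_W(P)$.

Given a cellular map $f:S^{n-1}\to F(P,k)$, we can attach $(G\times W)/T_P\times D^n$ along $f$. This adds one $G$-cell for each $w\in W$, with attaching map $\theta_wf$, and we give it the label $(wPw^{-1},k)$. The result is again symmetric, and $F(P,k)$ changes by one free $\Gamma_P/T_P$-cell attached along $f$.

\subsection{Truncation}
For $\tau\in\Irr P$, let $\supp\tau\subseteq\R$ be the union of the $W$-orbits of the roots $\alpha\in\R_P$ with $\tau(s_\alpha)\ne1$. Let $k^\tau\in\M(W)$ equal $k$ on $\supp\tau$ and zero elsewhere, so that $a_{k^\tau}(\tau)=a_k(\tau)$. Call $\tau$ \emph{active} for the label $(P,k)$ if $k^\tau=k$. By Lemma~\ref{subadd}, an active type satisfies
\begin{equation}\label{strict}
a_{k'}(\tau)+1\le a_k(\tau)\qquad\text{for all }k'<k.
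\end{equation}

\begin{theorem}\label{trunc}
There is a symmetric labelled complex $\hF$, with finitely many cells of each label and dimension, such that the following hold for every label $(P,k)$ and every $\tau\in\Irr P$, with $K=\bG_P$.
\begin{enumerate}
\item[(a)] $H^K_i(\hF(P,k),\partial\hF(P,k))_\tau=0$ unless $\tau$ is active and $i\le2a_k(\tau)+2$.
\item[(b)] If $\tau$ is nontrivial, then $H_i^K(\hF(P,k))_\tau=0$ for $i\le2a_k(\tau)$, and the map
\[
H_i^K(\hF^s(P,k))_\tau\to H_i^K(\hF(P,k))_\tau
\]
is an isomorphism for $i>2a_k(\tau)$.
\item[(c)] If $\tau$ is trivial, then $H_*^K(\hF(P,k),G_P/T)_\tau=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that (b) and (c) hold trivially for $k=0$. We treat the conjugacy classes of labels one at a time, in an order refining the partial order. Consider a label $(P,k)$, and write $a=a_k$. The complexes $Y=\hF^s(P,k)$ and $Z_2=\partial\hF(P,k)$ have already been built. We must attach free $\Gamma_P/T_P$-cells to $Z_2$ so that (a)--(c) hold. The statements for conjugate labels then follow by symmetry.

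\smallskip\noindent
{\it Step 1: inactive types.} Let $\tau$ be inactive, so that $k^\tau<k$. We claim that the inclusions
\[
\hF(P,k^\tau)\subseteq Z_2,\qquad \hF^s(P,k^\tau)\subseteq Y
\]
induce isomorphisms on $H^K_*(-)_\tau$.

In both cases we add cells with labels $\mu=(P',k')<(P,k)$ such that $k'\not\le k^\tau$. Add them in increasing order, one $P$-conjugacy class of labels at a time. By \eqref{excision}, the relative homology at each stage is a direct sum of groups $H_*^{G_{P'}/T_P}(\hF(\mu),\partial\hF(\mu))$. By (a) and Lemma~\ref{lowest}, such a group involves only types $\tau'\in\Irr P'$ that are active for $\mu$. If $e_\tau$ does not annihilate it, then one of these $\tau'$ occurs in the restriction of $\tau$. In that case $k'$ is supported on $\supp\tau'\subseteq\supp\tau$, so $k'\le k^\tau$, a contradiction. This proves the claim.

By induction, (b) and (c) therefore hold for inactive types with $Z_2$ in place of $\hF(P,k)$. They will continue to hold, because the relative homology that we add will involve only active types.

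\smallskip\noindent
{\it Step 2: a bound for active types.} The complex $Z_2$ is obtained from $Y$ by adding the cells with labels $(P,k')$, $k'<k$. By (a), \eqref{excision} and \eqref{strict},
\begin{equation}\label{latch}
H_i^K(Z_2,Y)_\tau=0\qquad\text{if $\tau$ is active and }i>2a(\tau).
\end{equation}

\smallskip\noindent
{\it Step 3: killing homology.} We construct $Z_2\subseteq Z_3\subseteq\cdots$ such that, for all $\sigma\in\Irr P$,
\begin{equation}\label{conn}
\widetilde H_i(Z_n)_\sigma=0\qquad\text{for }i\le\min(n-1,\,2a(\sigma)).
\end{equation}
For $n=2$, this holds because $Z_2$ is simply connected. At each step, $H_*^K(Z_{n+1},Z_n)$ will be a finitely generated projective $\Lambda N_W(P)$-module $M_n$, placed in degree $n+1$, and involving only active types with $2a(\tau)\ge n-1$.

Suppose that $Z_n$ has been built. The bound in \eqref{conn} is subadditive in $\sigma$, by Lemma~\ref{subadd}. Hence Theorem~\ref{hurewicz} and Lemma~\ref{lowest} show that
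\begin{equation}\label{onto}
(\pi_n(Z_n)\otimes\Lambda)_\tau\to H^K_n(Z_n)_\tau\ \text{ is onto for active $\tau$ with }2a(\tau)\ge n-1 .
\end{equation}
The sets of active types with $2a(\tau)\ge n$ and with $2a(\tau)=n-1$ are stable under $N_W(P)$. We define an equivariant map $M_n\to H_n^K(Z_n)$ separately on each.

On the first set, we take any surjection from a finitely generated projective module involving only these types.

For $\tau$ in the second set, \eqref{latch} and the previous steps give $H^K_i(Z_{n-1},Y)_\tau=0$ for $i\ge n$. So $H_i^K(Z_n,Y)_\tau$ vanishes for $i>n$, and embeds in $M_{n-1}$ for $i=n$. Thus the map $H_i^K(Y)_\tau\to H_i^K(Z_n)_\tau$ is bijective for $i>n$, and injective with torsion-free cokernel for $i=n$. A finitely generated $\Lambda N_W(P)$-module without $\Lambda$-torsion is projective. On the second set of types, the image of $H_n^K(Y)$ therefore has a projective equivariant complement, and we take the inclusion of that complement.

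By \eqref{onto} and projectivity, $M_n\to H_n^K(Z_n)$ lifts to $\pi_n(Z_n)\otimes\Lambda$. Let $Z_{n+1}$ be the complex given by Lemma~\ref{cells}. For types in the first set, $H_n^K(Z_{n+1})_\tau=0$. Together with Step 1 and Lemma~\ref{lowest}, this gives \eqref{conn} for $n+1$. For types in the second set, the boundary map of $(Z_{n+1},Z_n)$ is the inclusion of our complement. Hence $H^K_i(Y)_\tau\to H^K_i(Z_{n+1})_\tau$ is bijective for all $i\ge n=2a(\tau)+1$. This is (b), and later steps do not involve $\tau$.

The process stops once $n>2a(\tau)+1$ for all $\tau$, and we let $\hF(P,k)$ be the last complex. Property (a) follows from the description of the modules $M_n$.
\end{proof}

\subsection{Finite models}

\begin{prop}\label{finite}
There are a labelled complex $F$ with finitely many cells of each label, and a $G$-map $F\to\hF$ extending the identity of $G/T$, that restricts to $\Lambda$-homology equivalences $F(P,k)\to\hF(P,k)$ for all $(P,k)$.
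\end{prop}

\begin{proof}
We use induction on the label $\lambda=(P,k)$. For each $\mu<\lambda$, the induction will give homology equivalences on both $F(\mu)$ and $\partial F(\mu)$, hence on the pair. By \eqref{excision}, the map $\partial F(\lambda)\to\partial\hF(\lambda)$ is then a homology equivalence.

Put $Z=\partial F(\lambda)$ and $K=\bG_P$, and let $\varphi:Z\to\hF(\lambda)$ be the given map. By Theorem~\ref{trunc}(a), its total relative Borel homology $H_*^K(\varphi)$ is finitely generated, and it vanishes in degrees at most $2$. Let $n$ be its lowest nonzero degree. Both spaces are simply connected, so Lemma~\ref{lowest} and the relative Hurewicz theorem give $H^K_n(\varphi)=\pi_n(\varphi)\otimes\Lambda$.

Choose finitely many elements of $\pi_n(\varphi)$ that generate this module, and that form a basis if it is free. Use them to attach free $K$-cells to $Z$ and to extend $\varphi$. This kills $H^K_n(\varphi)$, replaces $H^K_{n+1}(\varphi)$ by an extension of the free module of relations by $H^K_{n+1}(\varphi)$, and changes nothing else. After finitely many steps, the relative homology is free and concentrated in one degree, and one more step kills it. Let $F(\lambda)$ be the result. By Lemma~\ref{lowest}, $F(\lambda)\to\hF(\lambda)$ is a homology equivalence.
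\end{proof}

\begin{defi}
The \emph{quasi-flag complexes} of $G$ are $F_k=F(W,k)$. We also put $\hF_k=\hF(W,k)$.
\end{defi}

Only finitely many labels lie below $(W,k)$, so $F_k$ is a finite simply connected $G$-CW complex. Clearly $F_0=G/T$, and $F_k\subseteq F_{k'}$ for $k\le k'$.

\section{Cohomology of quasi-flag complexes}\label{S4}

We now show that at regular primes the truncation removes exactly the unwanted classes.

\subsection{Proof of the realization theorem}

\begin{prop}\label{field}
Let $\kk$ be $\Q$, or $\F_p$ with $p$ a $k$-regular prime. For every $P\in\Pc$, restriction to $G_P/T$ is an isomorphism $H^*_{\bG_P}(\hF(P,k),\kk)\cong\overline Q_k(P,\kk)$.
\end{prop}

\begin{proof}
The cases $k=0$ and $P=1$ are trivial. We use induction on the rank $r$ of $P$, and write $K=\bG_P$.

The singular part $Y=\hF^s(P,k)$ is covered by the subcomplexes $U_{P'}=G_P\times_{G_{P'}}\hF(P',k)$ with $P'<P$. Since $U_{P'}\cap U_{P''}=U_{P'\cap P''}$, it is their homotopy colimit. By \eqref{split}, $H^*(B(G_{P'}/T_P),\kk)$ is a polynomial ring over $H^*(B\bG_{P'},\kk)$. So the Eilenberg--Moore spectral sequence gives
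\begin{equation}\label{EM}
H_K^*(U_{P'},\kk)=H^*(B(G_{P'}/T_P),\kk)\otimes_{H^*(B\bG_{P'},\kk)}H^*_{\bG_{P'}}(\hF(P',k),\kk).
\end{equation}
By induction, restriction to $G_P/T$ identifies this with the algebra of $P'$-quasi-invariants in $\kk[V_P]$. These identifications respect the inclusions and the action of $P$.

The $E_1$-term of the Bousfield--Kan spectral sequence \cite{BK} for $H^*_K(Y,\kk)$ is therefore the complex $L^\bullet$ of \eqref{complex} for the group $K$. Let $\tau$ be nontrivial, and put $a=a_k(\tau)$. By Propositions~\ref{heredity} and~\ref{limits}, the module $C_\tau$ contributes only in total degrees at most $(2a-2r)+(r-1)<2a$. Hence restriction gives
\begin{equation}\label{sing}
H^i_K(Y,\kk)_\tau\cong\overline Q_k(P,\kk)^i_\tau\qquad\text{for }i>2a .
\end{equation}

Now apply Theorem~\ref{trunc}(b) and the universal coefficient theorem. The group $H_K^i(\hF(P,k),\kk)_\tau$ vanishes for $i\le2a$. It maps isomorphically to \eqref{sing} for $i>2a+1$. For $i=2a+1$, it maps injectively to \eqref{sing}, which is zero because $i$ is odd. Since $\overline Q_k(P,\kk)_\tau$ vanishes in degrees at most $2a$, by Corollary~\ref{degrees} and Proposition~\ref{heredity}, this proves the claim for nontrivial types. For the trivial type, it is Theorem~\ref{trunc}(c).
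\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $\kk$ be as in Proposition~\ref{field}. Take $P=W$, pass from $\bG_W$ to $G$ as in \eqref{EM}, and apply Proposition~\ref{finite}. We find that restriction identifies $H^*_G(F_k,\kk)$ with $Q_k(W,\kk)$. This module is free over $H^*(BG,\kk)$, so $H^*(F_k,\kk)$ is concentrated in even degrees by the Eilenberg--Moore spectral sequence.

These fields include all residue fields of $\Lambda_k$. Hence $H^*(F_k,\Lambda_k)$ and $H_G^*(F_k,\Lambda_k)$ are free over $\Lambda_k$ and even, and the latter embeds in $\Lambda_k[V]$ as a saturated submodule. It has the same rational span as the saturated submodule $Q_k(W,\Lambda_k)$, so the two are equal.

To pass to other coefficients, consider the map $\Lambda_k[V]\to\bigoplus_\alpha\Lambda_k[V]/(\alpha^{2k_\alpha})$ whose kernel is $Q_k(W,\Lambda_k)$. In each degree, it is a map of finitely generated free modules. By Proposition~\ref{heredity}, its rank does not drop modulo any prime, so its cokernel is free. Its kernel therefore commutes with tensoring by any $\Lambda_k$-module. This proves (1).

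(2) The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from (1). Let $F'$ be as in (iii). Since $H^*(F',\F_p)$ is even, $Q_k(W,\F_p)\cong H^*_G(F',\F_p)$ is free over $\F_p[V]^W$. Since $H^*_G(F',\F_p)$ is even, it has the same Hilbert series as $H_G^*(F',\Q)\cong Q_k(W,\Q)$. So the inclusion $Q_k(W,\Z_{(p)})\otimes\F_p\subseteq Q_k(W,\F_p)$ is an equality. By Nakayama's lemma, a homogeneous basis lifts to a basis of $Q_k(W,\Z_{(p)})$.

(3) The maps $F_k\to\hF_k$ are those of Proposition~\ref{finite}. By Lemma~\ref{lowest}, the vanishing statements in Theorem~\ref{trunc} for $P=W$ also hold with $K=G$. Part (c) gives $H_G^*(\hF_k,\Lambda)^W=\Lambda[V]^W$. By part (b), the component of a nontrivial type $\tau$ in $H^G_*(\hF_k)$ vanishes in degrees at most $2a_k(\tau)$. This bound tends to infinity with $k$, so only $H_*(BG)$ survives in the colimit.
\end{proof}

\subsection{Complex oriented theories}
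Let $h^*$ be a complex oriented cohomology theory with graded commutative products. Write $e(\alpha)\in h^2(BT)$ for the Euler class of a root, and put
\[
Q_k(W,h)=\{f\in h^*(BT)\ :\ f-s_\alpha f\in e(\alpha)^{2k_\alpha}h^*(BT)\ \text{ for all }\alpha\}.
\]

\begin{cor}\label{oriented}
Assume that $h^*({\rm pt})$ is a $\Lambda_k$-algebra, and let $X_k=EG\times_GF_k$. Then restriction to $BT$ is an isomorphism $h^*(X_k)\cong Q_k(W,h)$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the Atiyah--Hirzebruch spectral sequence of $X_k$ embeds in that of $BT$, so it collapses. Thus $h^*(X_k)$ is a complete filtered subring of $h^*(BT)$, with associated graded ring $Q_k(W,\Lambda_k)\otimes h^*({\rm pt})$.

Let $P=\langle s_\alpha\rangle$. By Propositions~\ref{finite} and~\ref{field}, $F(P,k)$ has the $\Lambda_k$-cohomology of $S^{4k_\alpha+2}$. The generator lifts to a class $u$ of skeletal filtration $4k_\alpha+2$ in the Borel cohomology $h^*_{\bG_P}(F(P,k))$. By the Leray--Hirsch theorem, $1$ and $u$ form a basis of $h^*_{G_P}(F(P,k))$ over $h^*(BG_P)$. Since $2$ is invertible, $h^*(B(T/T_P))$ is the ring of power series in $e(\alpha)$. So the restriction of $u$ to $BT$ is divisible by $e(\alpha)^{2k_\alpha+1}$, and so is its image under $s_\alpha$. Restriction from $X_k$ to $BT$ factors through $h^*_{G_P}(F(P,k))$, and $s_\alpha$ fixes the image of $h^*(BG_P)$. Hence $h^*(X_k)\subseteq Q_k(W,h)$.

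Conversely, the leading term of an element of $Q_k(W,h)$ satisfies the conditions \eqref{defQ} with coefficients in $h^*({\rm pt})$. By the proof of Theorem~\ref{main}(1), it lies in $Q_k(W,\Lambda_k)\otimes h^*({\rm pt})$. Successive approximation gives equality.
\end{proof}

\appendix
\section{A Hurewicz theorem for isotypic components}\label{AA}

In this appendix, $\Lambda$ is a subring of $\Q$, and homology has coefficients in $\Lambda$. We let $P$ be a finite group with rational characters whose order is invertible in $\Lambda$. The functors $M\mapsto M_\tau$ are exact, so they can be applied to any spectral sequence on which $P$ acts.

\begin{lemma}\label{lowest}
Let $K$ be a compact connected Lie group and $(Z,Z')$ a pair of $(K\times P)$-spaces, with $Z'$ possibly empty. Then $H_i(Z,Z')_\tau$ vanishes for all $i<n$ if and only if $H_i^K(Z,Z')_\tau$ does. In that case, $H_n(Z,Z')_\tau\to H_n^K(Z,Z')_\tau$ is an isomorphism.
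\end{lemma}

\begin{proof}
Take the component of type $\tau$ in the Serre spectral sequence over the simply connected space $BK$, and consider its lowest nonzero row.
\end{proof}

Call a function $d:\Irr P\to\Z_{\ge0}$ \emph{subadditive} if $d(\tau)\le d(\sigma)+d(\sigma')$ whenever $\tau$ occurs in $\sigma\otimes\sigma'$.

\begin{theorem}\label{hurewicz}
Let $d$ be subadditive. Let $Z$ be a simply connected $P$-space with $\widetilde H_i(Z)_\sigma=0$ for all $\sigma$ and all $i\le d(\sigma)$. If $n=d(\tau)+1\ge2$, then the Hurewicz map $(\pi_n(Z)\otimes\Lambda)_\tau\to H_n(Z)_\tau$ is onto.
\end{theorem}

\begin{proof}
Using a functorial localization \cite{BK}, we may assume that the homotopy groups of $Z$ are $\Lambda$-modules. The obstruction groups $H^{i+1}(P,\pi_iZ)$ then vanish, so there is a $P$-map $EP\to Z$. Replacing $Z$ by the mapping cone, we may assume that it has a fixed base point.

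We use the Goodwillie tower of the identity \cite{Go,Jo}. This is a natural tower of spaces $Z^{(j)}$ under $Z$, with $Z^{(1)}=\Omega^\infty\Sigma^\infty Z$. The fibre of $Z^{(j)}\to Z^{(j-1)}$ is $\Omega^\infty D_j$, where
\[
D_j=(\partial_j\wedge Z^{\wedge j})_{h\Sigma_j}
\]
and $\partial_j$ is a $\Sigma_j$-spectrum whose underlying spectrum is a wedge of copies of $S^{1-j}$. Since $Z$ is simply connected, the connectivity of $Z\to Z^{(j)}$ tends to infinity.

If $\rho$ does not occur in $\sigma\otimes\sigma'$, then $\Delta(e_\rho)(e_\sigma\otimes e_{\sigma'})=0$ in $\Lambda[P\times P]$. So $e_\rho$ annihilates both the tensor product and the torsion product of modules of types $\sigma$ and $\sigma'$. By the K\"unneth formula, subadditivity and induction on $j$,
\[
\widetilde H_i(Z^{\wedge j})_\rho=0\qquad\text{for all $\rho$ and all }i<d(\rho)+j .
\]
The homotopy orbit spectral sequence now gives $H_i(D_j)_\tau=0$ for $i<n$. The Atiyah--Hirzebruch spectral sequence for stable homotopy then gives $(\pi_i(D_j)\otimes\Lambda)_\tau=0$ for $i<n$. For $j=1$, it also gives $(\pi_n(Z^{(1)})\otimes\Lambda)_\tau\cong H_n(Z)_\tau$.

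By the long exact sequences of the tower, all the maps
\[
(\pi_n(Z^{(j)})\otimes\Lambda)_\tau\to(\pi_n(Z^{(j-1)})\otimes\Lambda)_\tau
\]
are onto. Since $\pi_n(Z)=\pi_n(Z^{(j)})$ for large $j$, the theorem follows.
\end{proof}

The last lemma realizes a projective module by cells. It uses the periodic resolution familiar from Wall's work on finiteness \cite{Wall}.

\begin{lemma}\label{cells}
Let $\Gamma$ be a compact Lie group with identity component $K$, and put $\Pi=\Gamma/K$. Let $Z$ be a simply connected $\Gamma$-space and $M$ a finitely generated projective $\Lambda\Pi$-module, and let $\phi:M\to\pi_n(Z)\otimes\Lambda$ be $\Pi$-equivariant, with $n\ge2$. Then one can attach to $Z$ free $\Gamma$-cells of dimensions greater than $n$, finitely many in each dimension, to obtain a space $Z'$ with the following property: $H^K_*(Z',Z)$ is $M$, placed in degree $n+1$, and the boundary map $M\to H_n^K(Z)$ is induced by $\phi$.
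\end{lemma}

\begin{proof}
Choose $M'$ such that $B=M\oplus M'$ is free of finite rank. After rescaling a basis of $B$ by units of $\Lambda$, its image under $(\phi,0)$ is represented by maps $S^n\to Z$. Attach free $(n+1)$-cells along these maps to obtain $Z_1$. By the relative Hurewicz theorem,
\[
\pi_{n+1}(Z_1,Z)\otimes\Lambda=H^K_{n+1}(Z_1,Z)=B .
\]
The summand $M'$ has zero boundary in $\pi_n(Z)\otimes\Lambda$ and is projective. So its inclusion lifts to $\phi':M'\to\pi_{n+1}(Z_1)\otimes\Lambda$. Repeat the construction with $(Z_1,M',\phi')$, using $M$ as the complement, and continue in this way. Let $Z'$ be the union.

The cellular complex computing $H^K_*(Z',Z)$ is $B\leftarrow B\leftarrow B\leftarrow\cdots$, starting in degree $n+1$. Its differentials are alternately the projections onto $M'$ and onto $M$. Its homology is therefore $B/M'=M$ in degree $n+1$, and the boundary map is the required one.
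\end{proof}

\end{document}
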